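\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cL{{\mathcal L}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}}
\def\F{{\mathbb F}}
\def\ep{{\mathbf{\,e}}_p}
\def\les{\lesssim}

\begin{document}

\title[Products of Differences via Two Determinants]
{Products of Differences and Trilinear Sums via Two Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Macourt, Petridis, Shkredov and Shparlinski showed that the equation
$(a_1-a_2)(a_3-a_4)=(a_5-a_6)(a_7-a_8)$ has at most $A^{84/13}p^{o(1)}$ solutions
in a set of $A\le p^{1/2}$ residues modulo a prime $p$. We give a short,
self-contained proof of the stronger bound $A^6(16+12\log A)$. A bound of this order
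also follows from the recent Szemer\'edi--Trotter theorem in $\F_p^2$. Our argument
quotes no incidence theorem and uses no algebraic geometry: it counts the zeros of
two determinants, each a polynomial in one variable. We also deduce the
corresponding bounds on trilinear exponential sums.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, write $\F_p$ for the field of residues modulo $p$, and put
$\ep(u)=\exp(2\pi i u/p)$. To sets $\cX,\cY,\cZ\subseteq\F_p$ with $X,Y,Z$ elements
one attaches the trilinear sums
\begin{equation}\label{eq:S}
S=\sum_{x\in\cX}\sum_{y\in\cY}\sum_{z\in\cZ}\alpha_x\beta_y\gamma_z\ep(xyz)
\end{equation}
and
\begin{equation}\label{eq:T}
T=\sum_{x\in\cX}\sum_{y\in\cY}\sum_{z\in\cZ}\rho_{x,y}\sigma_{x,z}\tau_{y,z}\ep(xyz),
\end{equation}
in which every weight is a complex number of modulus at most $1$.

The first sum goes back to Bourgain and Garaev~\cite{BG}. The second is due to
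Petridis and Shparlinski~\cite{PS}, who estimated it in terms of the number
$D^\times(\cA)$ of solutions to
\[
(a_1-a_2)(a_3-a_4)=(a_5-a_6)(a_7-a_8),\qquad a_1,\ldots,a_8\in\cA,
\]
for a set $\cA\subseteq\F_p$ with $A$ elements. The work~\cite{AYMRS} gives
$D^\times(\cA)=O(A^{13/2})$ when $A\le p^{2/3}$, and Shkredov~\cite{Shk} lowered the
exponent by $1/192$ when $A\le p^{48/97}$. The main theorem of Macourt, Petridis,
Shkredov and Shparlinski~\cite[Theorem~4.3]{MPSS} is
\begin{equation}\label{eq:MPSS}
D^\times(\cA)\le A^{84/13}p^{o(1)}\qquad\text{for } A\le p^{1/2}.
\end{equation}
Its proof combines Shkredov's eigenvalue method, a bound on collinear
quadruples from~\cite{MPRRS}, and Rudnev's point--plane theorem~\cite{Rud}.

In 2026, Lewko~\cite{Lew} and, independently, Miao and Xie~\cite{MX} proved the
Szemer\'edi--Trotter theorem in $\F_p^2$; see Yu~\cite{Yu} for an account of both
proofs. By a standard summation over rich lines, that theorem gives
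$D^\times(\cA)=O(A^6\log 2A)$ for $A\le p^{1/2}$, and hence~\eqref{eq:MPSS}. Both
proofs construct an auxiliary polynomial in three variables and pass to its
squarefree part. They then apply a B\'ezout-type bound to this polynomial and a
derivative, and treat certain exceptional factors separately. A two-page proof of
the incidence theorem is announced in~\cite{Two}. Its text was not available to us,
so we cannot compare methods with it or exclude an overlap.

Here we prove~\eqref{eq:MPSS} directly, in the stronger form
\[
D^\times(\cA)\le A^6(16+12\log A)\qquad\text{for } A\le p^{1/2},
\]
see Theorem~\ref{thm:main} below. Our contribution is the proof, not the order of
the bound. We write down an explicit matrix of polynomials in one variable, show
that it has full rank (Lemma~\ref{lem:rank}), and observe that rich lines force
zeros of its maximal minors (Lemma~\ref{lem:lines}). The tools are the Vandermonde
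determinant, the Cauchy inequality, and the fact that a nonzero polynomial has no
more zeros than its degree. No factorisation in several variables, B\'ezout
theorem, exceptional case or dyadic decomposition occurs. The saving comes from
working only with Cartesian products, which is all that~\eqref{eq:MPSS} requires.

Several ideas are borrowed. The local expansion in Lemma~\ref{lem:lines} is a dual
form of the step in~\cite{Lew} that turns incidences into multiplicities, and the
use of two very different degree bounds also comes from~\cite{Lew,MX}. Replacing an
auxiliary polynomial by a determinant follows Bombieri and Pila~\cite{BP} and
Laurent~\cite{Lau}. The zero count in Lemma~\ref{lem:rank} is modelled on the folded
Wronskian argument of Guruswami and Kopparty~\cite{GK}. The reduction of $D^\times$
to collinear triples is standard, compare~\cite{PS}.

The proof of~\eqref{eq:MPSS} is complete at the end of Section~\ref{sec:main}. In
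Theorem~\ref{thm:two} we note that the same lemmas handle two sets of any size, and
in Theorems~\ref{thm:sums} and~\ref{thm:prod} we derive the consequences for the
sums~\eqref{eq:S} and~\eqref{eq:T} and for products of differences.

\section{Notation}

All sets $\cA,\cB,\cX,\cY,\cZ$ are nonempty, and $A,B,X,Y,Z$ are their sizes. We
write $U\ll V$, $V\gg U$ or $U=O(V)$ if $|U|\le cV$ for an absolute constant $c$, and
$U\les V$ if $|U|\le p^{o(1)}V$. Logarithms are natural, $u_+=\max\{u,0\}$, and
$0^0=1$.

\section{Some counting functions}

For $\cA,\cB\subseteq\F_p$ we use the following quantities.
\begin{itemize}
\item $E^\times(\cA)$ counts the solutions to $a_1a_2=a_3a_4$ with $a_i\in\cA$.
\item $\widetilde D^\times(\cA,\cB)$ counts the solutions to
\[
(a_1-a_2)(b_1-b_2)=(a_3-a_4)(b_3-b_4)\ne0,\qquad a_i\in\cA,\ b_i\in\cB.
\]
\item $k_\ell$ counts the points of $\cA\times\cB$ on a line $\ell$.
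\end{itemize}
At most $2A^3$ quadruples satisfy $(a_1-a_2)(a_3-a_4)=0$, so
\begin{equation}\label{eq:zero}
D^\times(\cA)\le\widetilde D^\times(\cA,\cA)+4A^6.
\end{equation}

For $\xi\in\F_p^*$, let $\cL_\xi$ be the family of parallel lines
$\{(a,b):a+\xi b=\eta\}$, $\eta\in\F_p$, and let $\cL$ be the union of these
families. Note that $k_\ell\le\min\{A,B\}$ for $\ell\in\cL$. Rewrite the equation
defining $\widetilde D^\times(\cA,\cB)$ as
\[
\frac{a_1-a_2}{b_3-b_4}=\frac{a_3-a_4}{b_1-b_2}=\xi\in\F_p^*.
\]
A representation of $\xi$ as such a quotient is an ordered pair of distinct points
of $\cA\times\cB$ on a line of $\cL_\xi$. Since $\sum_{\ell\in\cL_\xi}k_\ell=AB$, the
Cauchy inequality gives
\begin{equation}\label{eq:cauchy}
\widetilde D^\times(\cA,\cB)
=\sum_{\xi\in\F_p^*}\biggl(\sum_{\ell\in\cL_\xi}k_\ell(k_\ell-1)\biggr)^2
\le AB\sum_{\ell\in\cL}k_\ell(k_\ell-1)^2.
\end{equation}

\section{A direct bound on \texorpdfstring{$D^\times(\cA)$}{D(A)}}
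\label{sec:main}

In the next two lemmas, $\cA\subseteq\F_p^*$, $\cB\subseteq\F_p$, and $t$ is an
integer with
\begin{equation}\label{eq:t}
AB/p\le t\le\min\{A,B\}.
\end{equation}
Consider the matrix over $\F_p[x]$
\[
M=\bigl(a^j(a+bx)^i\bigr),
\]
with a row for each point $(a,b)\in\cA\times\cB$ and a column for each pair of
integers $(i,j)$ with $0\le i\le 2AB/t$ and $0\le j<t$.

\begin{lemma}\label{lem:rank}
The rows of $M$ are linearly independent over $\F_p(x)$.
\end{lemma}

\begin{proof}
Suppose not. After clearing denominators and cancelling a power of $x$, we have
polynomials $c_{a,b}(x)=\sum_h c_{a,b,h}x^h$, not all vanishing at $0$, such that
\begin{equation}\label{eq:relation}
\sum_{a\in\cA}\sum_{b\in\cB}c_{a,b}(x)\,a^j(a+bx)^i=0
\end{equation}
for every column $(i,j)$. By Vandermonde, there is an integer $0\le\nu<B$ such that
$\sum_b c_{a,b,0}b^\nu\ne0$ for some $a$. As $\nu<p$, we may define
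\[
q_a(z)=\sum_{h=0}^{\nu}\binom zh a^{-h}\sum_{b\in\cB}c_{a,b,\nu-h}\,b^h\in\F_p[z],
\qquad a\in\cA.
\]
These polynomials have degree less than $B$, and the term $h=\nu$ shows that they
are not all zero. Taking the coefficient of $x^\nu$ in~\eqref{eq:relation} gives
\begin{equation}\label{eq:q}
\sum_{a\in\cA}a^{i+j}q_a(i)=0,\qquad 0\le i\le 2AB/t,\quad 0\le j<t.
\end{equation}

Let $m$ be the number of $a\in\cA$ with $q_a\ne0$. Using these $a$ to index the
rows, form the $m\times m$ matrix
\[
W(z)=\bigl(a^n q_a(z+n)\bigr)_{a;\ 0\le n<m}.
\]
The leading coefficients in row $a$ form a nonzero multiple of
$(1,a,\ldots,a^{m-1})$. By Vandermonde, $\det W$ is therefore a nonzero polynomial,
and its degree is less than $mB$.

Take an integer $0\le i<AB/t$. For $n<m$ we have $i+n<AB/t+A\le 2AB/t$,
so~\eqref{eq:q} applies with $i+n$ in place of $i$. It says that the row vectors
\[
(a^{i+j})_a,\qquad 0\le j<\min\{t,m\},
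\]
lie in the left kernel of $W(i)$. They are independent, by Vandermonde and because
$0\notin\cA$. Hence invertible row operations over $\F_p$ make $\min\{t,m\}$ rows of
$W(z)$ divisible by $z-i$. Thus $\det W$ vanishes at $i$ to order at least
$\min\{t,m\}\ge tm/A$.

There are at least $AB/t$ such integers $i$, and they are distinct modulo $p$
by~\eqref{eq:t}. So $\det W$ has at least $mB$ zeros counted with multiplicity, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:lines}
We have
\[
\sum_{\ell\in\cL}(k_\ell-t)_+^2\le\frac{4A^2B^2}{t}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rank}, we can keep $AB$ columns of $M$ so that the resulting
square matrix has determinant $\Delta(x)\ne0$. Every entry has degree at most
$2AB/t$, so $\deg\Delta\le 2A^2B^2/t$. It therefore suffices to show that $\Delta$
vanishes at each $\xi\in\F_p^*$ to order at least
$\frac12\sum_{\ell\in\cL_\xi}(k_\ell-t)_+^2$.

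The lines of $\cL_\xi$ partition the rows. If $(a,b)$ lies on the line $\ell$ given
by $a+\xi b=\eta$, then the entries of its row are
\[
(\eta-\xi b)^j\bigl(\eta+(x-\xi)b\bigr)^i.
\]
Expanding formally in powers of $b$, we write this row as a finite sum
$\sum_{h\ge0}b^h\mathbf v_{\ell,h}(x)$, where the vectors $\mathbf v_{\ell,h}$ are the
same for all points of $\ell$. The first factor has degree at most $t-1$ in $b$, so
$\mathbf v_{\ell,h}$ is divisible by $(x-\xi)^{(h-t+1)_+}$.

Now expand $\Delta$ by linearity in all its rows. A term vanishes if two rows from
the same line use the same $h$. In every other term, the $k_\ell$ rows from each
$\ell\in\cL_\xi$ use distinct values of $h$, and so supply at least
\[
\sum_{h=0}^{k_\ell-1}(h-t+1)_+\ge\frac12(k_\ell-t)_+^2
\]
factors $x-\xi$. Adding over $\ell\in\cL_\xi$ gives the required order of vanishing.
\end{proof}

\begin{theorem}\label{thm:main}
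If $\cA\subseteq\F_p$ and $A\le p^{1/2}$, then
\[
D^\times(\cA)\le A^6(16+12\log A).
\]
In particular, $D^\times(\cA)\ll A^{84/13}$.
\end{theorem}

\begin{proof}
Translating $\cA$ does not change $D^\times(\cA)$, so assume that $0\notin\cA$, and
take $\cB=\cA$. Then~\eqref{eq:t} holds for $t=1,\ldots,A$. For integers
$0\le k\le A$ we have
\[
k(k-1)^2\le\frac{k(k-1)(2k-1)}2=3\sum_{t=1}^A(k-t)_+^2.
\]
Hence~\eqref{eq:zero}, \eqref{eq:cauchy} and Lemma~\ref{lem:lines} give
\[
D^\times(\cA)\le 4A^6+3A^2\sum_{t=1}^A\frac{4A^4}{t}\le A^6(16+12\log A).
\qedhere
\]
\end{proof}

\section{A bound on \texorpdfstring{$\widetilde D^\times(\cA,\cB)$}{D(A,B)} for sets
of any size}

For larger sets, we start the summation over $t$ at the first value that~\eqref{eq:t}
allows.

\begin{theorem}\label{thm:two}
If $\cA,\cB\subseteq\F_p$ and $A\ge B$, then
\[
\widetilde D^\times(\cA,\cB)\ll\frac{A^4B^4}{p}+A^3B^3\log 2B.
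\]
\end{theorem}

\begin{proof}
If $\cA=\F_p$, the trivial bound $A^3B^4$ suffices. Otherwise translate $\cA$ so that
$0\notin\cA$, and put $s=\lceil AB/p\rceil$. Two points determine a line, so
$\sum_{\ell\in\cL}k_\ell(k_\ell-1)\le A^2B^2$. Thus the lines with $k_\ell\le2s$
contribute at most $2sA^2B^2$ to the last sum in~\eqref{eq:cauchy}. For the other
lines,
\[
k_\ell(k_\ell-1)^2\le 8(k_\ell-s)^3\le24\sum_{t=s}^B(k_\ell-t)_+^2,
\]
so by Lemma~\ref{lem:lines} they contribute $O(A^2B^2\log2B)$. As $s\le AB/p+1$, the
result follows.
\end{proof}

For multiplicative subgroups, Theorem~\ref{thm:two} gives
back~\cite[Corollary~5.3]{MPSS}, which is the estimate behind the bound on trinomial
sums in that paper.

\section{Applications}

We pass to exponential sums by the Cauchy inequality arguments of~\cite{PS,MPSS},
which we include for completeness.

\begin{theorem}\label{thm:sums}
The sums~\eqref{eq:S} and~\eqref{eq:T} satisfy the following bounds.
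\begin{itemize}
\item If $Y\le p^{1/2}$ and $0\notin\cY\cup\cZ$, then
\[
S\les p^{1/4}X^{3/4}Y^{3/4}Z^{1/2}E^\times(\cZ)^{1/8}.
\]
\item If $Y\ge Z$, then
\[
T\les p^{1/8}(XYZ)^{7/8}+X^{7/8}YZ+XYZ^{3/4},
\]
and the middle term may be omitted when $YZ\le p$.
\end{itemize}
\end{theorem}

\begin{proof}
For any $f:\F_p\to\mathbb C$, the Cauchy inequality and orthogonality give
\begin{equation}\label{eq:bilinear}
\sum_{x\in\cX}\biggl|\sum_{\lambda\in\F_p}f(\lambda)\ep(x\lambda)\biggr|
\le\biggl(pX\sum_{\lambda\in\F_p}|f(\lambda)|^2\biggr)^{1/2}.
\end{equation}

For $S$, apply the Cauchy inequality in $(x,z)$, expand the square, and
use~\eqref{eq:bilinear} on the terms with $y_1\ne y_2$. This yields
\[
|S|^2\le XZ\sum_{x,z}\biggl|\sum_y\beta_y\ep(xyz)\biggr|^2
\le X^2YZ^2+XZ(pXN)^{1/2},
\]
where $N$ counts the solutions to $z_1(y_1-y_2)=z_2(y_3-y_4)\ne0$ with $y_i\in\cY$
and $z_i\in\cZ$. Sort these solutions by the value of $z_1/z_2$. The Cauchy
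inequality and Theorem~\ref{thm:main} then give
\[
N\le\bigl(E^\times(\cZ)D^\times(\cY)\bigr)^{1/2}\les E^\times(\cZ)^{1/2}Y^3.
\]
This proves the first claim if the term containing $N$ is the larger one. Otherwise
$S\ll XY^{1/2}Z$. We also have $|S|\le Y(pXZ)^{1/2}$, by~\eqref{eq:bilinear} for each
fixed $y$. The geometric mean of these two bounds is $p^{1/4}(XYZ)^{3/4}$, which
suffices because $E^\times(\cZ)\ge Z^2$.

For $T$, the Cauchy inequality in $(x,y)$ gives
\[
|T|^2\le XY\sum_{x,z_1,z_2}
\biggl|\sum_y\tau_{y,z_1}\overline{\tau_{y,z_2}}\ep\bigl(xy(z_1-z_2)\bigr)\biggr|.
\]
A second application, in $(x,z_1,z_2)$, gives
\[
|T|^4\le X^3Y^2Z^2\sum_x\sum_{y_1,y_2,z_1,z_2}
\omega_{y_1,y_2,z_1,z_2}\ep\bigl(x(y_1-y_2)(z_1-z_2)\bigr),
\]
with weights $\omega$ of modulus at most $1$ that do not depend on $x$. Since
$Y\ge Z$, at most $2XY^2Z$ terms have $y_1=y_2$ or $z_1=z_2$.
Applying~\eqref{eq:bilinear} to the others, we obtain
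\[
|T|^4\le 2X^4Y^4Z^3+X^3Y^2Z^2\bigl(pX\widetilde D^\times(\cY,\cZ)\bigr)^{1/2}.
\]
The second claim now follows from Theorem~\ref{thm:two}.
\end{proof}

Thus the exponents $21/26$ and $47/52$ in~\cite[Theorem~6.1]{MPSS} become $3/4$ and
$7/8$. The conditions $0\notin\cY\cup\cZ$ and $Y\ge Z$ are not displayed there, but
some such conditions are needed for either pair of exponents. Indeed, take
$\cX=\F_p$, $\cY=\{0\}$, $\cZ=\{1,\ldots,\lfloor p^{1/2}\rfloor\}$ and all weights
equal to $1$. Then $S=T=pZ$, while $E^\times(\cZ)\les Z^2$ by the divisor bound.

Finally, we recover~\cite[Theorem~6.4]{MPSS} with the exponent $2$ in place of
$20/13$.

\begin{theorem}\label{thm:prod}
If $\cA\subseteq\F_p$ and $A\le p^{1/2}$, then
\[
|(\cA-\cA)(\cA-\cA)|\ge\frac{A^2}{16+12\log A}.
\]
\end{theorem}

\begin{proof}
The Cauchy inequality gives $A^8\le|(\cA-\cA)(\cA-\cA)|\,D^\times(\cA)$. Now apply
Theorem~\ref{thm:main}.
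\end{proof}

\end{document}
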